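\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\title{Generic synchronization in the elapsed time model\\ for strongly excitatory neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the elapsed time model with an absolute refractory period and a sigmoidal firing rate in the strongly excitatory regime, where solutions jump and are not unique. We single out the solutions that jump only when they have to, and relate them to the limit of vanishing synaptic time. If the network has no stable steady state, one of these solutions is periodic, with a period strictly between one and two refractory periods.

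Our main result describes the global dynamics for couplings of any strength, provided that the spontaneous firing rate is small. For an open dense set of initial data, the solution converges exponentially either to a steady state or to a unique periodic solution with two jumps per period. All periodic solutions with more jumps are unstable. This proves, in that regime, a conjecture of Torres, C\'aceres, Perthame and Salort.
\end{abstract}

\noindent{\makebox[1in]\hrulefill}\newline
2010 \textit{Mathematics Subject Classification.} 92B25, 35B10, 35B40, 34K13.
\newline\textit{Keywords and phrases.} Structured equations; Neural networks; Synchronization; Periodic solutions; Delay differential equations; Hysteresis.

\section{Introduction}

A basic question about a population of noisy neurons is whether excitation is enough to make it fire rhythmically. The elapsed time model of Pakdaman et al.~\cite{PPD,PPD2} is one of the simplest settings in which to ask it. It reads
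\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
\partial_t n+\partial_s n+p(s,N(t))n=0, & t>0,\ s>0,\\[3pt]
N(t)=n(t,0)=\int_0^\infty p(s,N(t))\,n(t,s)\,ds, & t>0,\\[3pt]
n(0,s)=n_0(s), & s>0.
\end{array}\right.
\end{equation}
Here $n(t,\cdot)$ is the probability density of the time $s$ elapsed since the last discharge, $N(t)$ is the activity and $p$ is the firing rate.

The regimes without synchronization are well understood. Relaxation to equilibrium is proved for weak nonlinearities in \cite{PPD,PPD2}, Mischler et al.~\cite{MW} and Ca\~nizo et al.~\cite{CY}, and for inhibition of any strength in Perthame et al.~\cite{PRS}. The linear stability of steady states is studied in C\'aceres et al.~\cite{CCT}. Under strong excitation the activity jumps and uniqueness fails, see Sep\'ulveda et al.~\cite{STV}. Particular periodic solutions are built in \cite{PPD2} and in Torres et al.~\cite{TCPS}, but to our knowledge none has been shown to be stable. For the rate
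\begin{equation}\label{pfire}
p(s,N)=\varphi(N)\,\one_{\{s>\sigma\}},\qquad \sigma>0,
\end{equation}
the article \cite{TCPS} asks whether there are periods other than multiples of $\sigma$, which periodic solutions are stable, and whether they attract exponentially. It conjectures that the stable ones are those with few jumps.

We address these questions when $\varphi$ is a \emph{sigmoid}, that is, a bounded increasing $C^\infty$ function on $[0,\infty)$ with $\varphi''>0$ on some interval $(0,N_0)$ and $\varphi''<0$ on $(N_0,\infty)$. We call $\varphi(0)>0$ the \emph{spontaneous rate}. We work with \emph{physical solutions}, which jump only at the end of a stable branch. They exist globally and are unique, and each has eventually a fixed number $k$ of bursts of activity per refractory period. For every strongly excitatory sigmoid without a stable steady state, Theorem~\ref{existence} gives a periodic solution with $k=1$ and period in $(\sigma,2\sigma)$. The main result, Theorem~\ref{main}, assumes that the spontaneous rate is small. It states that all solutions with $k=1$ converge exponentially to one and the same periodic orbit, and that $k\ge2$ occurs only for a nowhere dense set of initial data. So a network without a stable steady state synchronizes for generic data, however far they are from the periodic orbit.

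Several tools are borrowed. The jump rule is a relay hysteresis \cite{Vis}, and the word ``physical'' comes from integrate-and-fire models \cite{DIRT}. Linearized stability for delay equations with a relay is studied in Gurevich et al.~\cite{GR}. Counting jumps is in the spirit of Mallet-Paret~\cite{MP}, and Theorem~\ref{existence} uses the classical return map method, as in Hadeler et al.~\cite{HT}. The idea of excluding states with several clusters by an expansion of volumes is due to Mirollo and Strogatz~\cite{MS}, for finitely many deterministic oscillators. In our setting the phase space has infinite dimension, and the expansion is a very small effect of the exchange of neurons between consecutive bursts. Finding its sign is the main difficulty.

Section~\ref{sec:delay} defines physical solutions and the integer $k$. Section~\ref{sec:periodic} contains the existence result and the statement of the main theorem. We prove its convergence part in Section~\ref{sec:conv} and its genericity part in Section~\ref{sec:inst}.

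\section{Reduction to a delay equation with hysteresis}\label{sec:delay}

Let $\psi(N)=N/\varphi(N)$, let $A(t)=\int_\sigma^\infty n(t,s)\,ds$, and set $N(t)=n_0(-t)$ for $-\sigma<t<0$. By \cite[Lemma 1]{TCPS}, solutions of \eqref{eq1}--\eqref{pfire} satisfy
\begin{equation}\label{mass}
A(t)=\psi(N(t))=1-\int_{t-\sigma}^tN(t')\,dt',\qquad t\ge0.
\end{equation}
Conversely, given a solution of \eqref{mass}, we solve the transport equation with boundary value $N$. Then $\int_\sigma^\infty n\,ds$ and $A$ solve the same linear equation $A'=N(t-\sigma)-\varphi(N)A$, so that $n$ solves \eqref{eq1}. For two solutions we have $\int_0^\sigma|n-\tilde n|\,ds=\int_{t-\sigma}^t|N-\tilde N|$ and
\[
\frac{d}{dt}\int_\sigma^\infty|n-\tilde n|\,ds\le-\varphi(0)\int_\sigma^\infty|n-\tilde n|\,ds+|N-\tilde N|(t-\sigma)+\|\varphi'\|_\infty|N-\tilde N|(t).
\]
Hence stability and exponential convergence of $n$ in $L^1$ follow from the same properties of $N$ in $L^1(t-\sigma,t)$, and we only discuss activities.

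The sign of $\psi'$ is that of $\varphi-N\varphi'$, which decreases, then increases, and is positive at $0$ and at infinity. As in \cite{TCPS}, the network is \emph{strongly excitatory} when $\psi'$ changes sign, and we assume this from now on. Then $\psi'>0$ on a \emph{lower branch} $[0,N_1)$ and on an \emph{upper branch} $(N_2,\infty)$, and $\psi'<0$ in between. Steady states in $(N_1,N_2)$ are linearly unstable under any transmission delay \cite{CCT}. We put $A_+=\psi(N_1)>A_-=\psi(N_2)$ and define $N_-<N_1$ and $N_+>N_2$ by $\psi(N_\pm)=A_\pm$.

An \emph{initial datum} is a probability density $n_0$ together with a value $N(0)\notin[N_1,N_2]$ satisfying \eqref{mass} at $t=0$. Initial data carry the topology of $L^1\times\R$. A solution of \eqref{mass} is \emph{physical} if $N$ moves continuously on one of the two branches, except that it jumps to $N_+$ when it reaches $N_1$, and to $N_-$ when it reaches $N_2$. The time intervals spent on the upper branch are \emph{bursts}, and the others are \emph{gaps}.

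Between jumps, $A'=N(t-\sigma)-N(t)$, where $N(t)$ is a continuous increasing function of $A(t)$. Such an equation is uniquely solvable forward in time, and $A$ depends continuously on the delayed term in $L^1$. Jumps do not accumulate, since $A$ varies by $A_+-A_-$ between two of them. Thus every initial datum has exactly one global physical solution.

An upward jump at time $\tau$ is \emph{transversal} if $N(t-\sigma)\ge N_1+\vartheta$ near $t=\tau$ for some $\vartheta>0$. For a downward jump we require $N(t-\sigma)\le N_2-\vartheta$. To justify the jump rule, consider the model of \cite{PPD} with synaptic time $\lambda>0$, in which $\varphi(N)$ is replaced by $\varphi(S)$ with $\lambda S'+S=N$.

\begin{prop}[\bf Selection and continuous dependence]\label{selection}
Consider a physical solution whose jumps in $[0,t_1]$ are transversal. Take a sequence of physical solutions, or of solutions with synaptic times $\lambda\to0$, whose data $(n_0,N(0))$, resp. $(n_0,S(0))$, converge to its datum. Then the activities converge in $L^1(0,t_1)$. For physical solutions the jump times converge too.
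\end{prop}

\begin{proof}
Arguing by steps of length $\sigma$, we may assume that the delayed terms converge in $L^1$. The functions $A$ are then equicontinuous. Let $\hat A$ be a limit point. The sign of the right-hand side of $\lambda S'=\varphi(S)(A-\psi(S))$ forces $S$ to follow its branch as long as $\hat A$ has not reached the end of that branch. So $\hat A$ agrees with the given solution up to its next jump $\tau$, say upward. We may take $\vartheta<N_+-N_1$.

Suppose that $S\le N_1+\vartheta/2$ on a small interval $[\tau,\tau']$ along a subsequence. Since $(A+\lambda S)'=N(t-\sigma)-S$, we get $\hat A>A_+$ on $(\tau,\tau']$. Then $\lambda S'$ is bounded below by a positive constant on a subinterval, which is absurd. Hence $S$ exceeds $N_1+\vartheta/2$ at a time $\tau+o(1)$. Since $\psi<A_+$ on $(N_1,N_+)$, it is then driven to $N_+$ in a time $o(1)$, and we continue on the upper branch. For physical solutions, the same lower bound on $A'$ forces a jump at a time $\tau+o(1)$.
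\end{proof}

\begin{lem}\label{count}
Let $\tau_1<\tau_2<\cdots$ be the jump times of a physical solution, and $\tau_0=0$.
\begin{enumerate}
\item If there is no jump in some interval $[t_0-\sigma,t_0]\subset[0,\infty)$, there is no later jump, and $N$ converges exponentially to a steady state on its branch.
\item If $\tau_i>\sigma$, there is a unique integer $k_i\ge1$ with $\tau_{i-2k_i}\le\tau_i-\sigma\le\tau_{i-2k_i+1}$. Moreover $k_{i+1}\le k_i$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case $N'(t)=(N(t-\sigma)-N(t))/\psi'(N(t))$ after $t_0$. So $N$ stays in the compact interval $I=N([t_0-\sigma,t_0])$, on which $\psi'$ has a positive minimum. With $\vartheta=\exp(-\sigma/\min_I\psi')$, Duhamel's formula gives $N([t_0,t_0+\sigma])\subset\vartheta N(t_0)+(1-\vartheta)I$, and we iterate.

If $\tau_i>\sigma$ is an upward jump, then $\tau_i-\sigma$ lies in the closure of a burst. Otherwise $N(\tau_i-\sigma)<N_1$, and $A$ would decrease just before reaching $A_+$. Downward jumps are symmetric, and this defines $k_i$. The interval $[\tau_{i-2k_i},\tau_{i-2k_i+1}]$ moves forward and changes type when $i$ increases by one, which means that $k_{i+1}\le k_i$.
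\end{proof}

We put $k_i=0$ if there is no $i$-th jump, and we call $k=\lim k_i$ the \emph{number of bursts} of the solution. If $\tau_i$ is transversal, both inequalities in item 2 are strict.

It is convenient to normalize by $u=(N-N_-)/(N_+-N_-)$ and $a=(A-A_-)/(N_+-N_-)$. Then
\begin{equation}\label{norm}
a(t)+\int_{t-\sigma}^tu=m:=\frac{1-A_--\sigma N_-}{N_+-N_-},\qquad a'(t)=u(t-\sigma)-u(t).
\end{equation}
We have $u=g(a)$ in gaps and $u=f(a)$ in bursts, with $f$ and $g$ increasing. A gap ends when $a=h:=(A_+-A_-)/(N_+-N_-)$, a burst ends when $a=0$, and
\[
g(0)=0<u_1:=g(h)<u_2:=f(0)<f(h)=1 .
\]
We will use the following elementary fact, and its analogue with reversed monotonicity:
\begin{equation}\label{mono}
\text{if $a'=I-f(a)$, $I$ is non-increasing and $f(a(0))\ge I(0^+)$, then $f(a)\ge I$ and $a'\le0$.}
\end{equation}
Indeed, if $f(a(t))<I(t)$, then $a$ has been increasing since the last time at which $f(a)$ was equal to $I(t)$, which is absurd.

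\section{Periodic solutions and synchronization}\label{sec:periodic}

Steady states solve $\sigma N+\psi(N)=1$. They all lie in the unstable range $(N_1,N_2)$ exactly when
\begin{equation}\label{H}
\sigma N_1+A_+<1<\sigma N_2+A_-,\qquad\text{that is,}\qquad \sigma u_1+h<m<\sigma u_2 .
\end{equation}

\begin{thm}[\bf Existence of a periodic solution with one burst]\label{existence}
Let $\varphi$ be a strongly excitatory sigmoid satisfying \eqref{H}. There is a periodic physical solution with $k=1$, two jumps per period, and minimal period $T\in(\sigma,2\sigma)$.
\end{thm}

\begin{proof}
Consider the histories $u$ on $(-\sigma,0)$ with $\int u=m-h$ which, for some $d$, are non-increasing with values in $[u_2,1]$ on $(-\sigma,d)$ and non-decreasing with values in $[0,u_1]$ on $(d,0)$. We describe such a history by the times at which it falls and rises through each level $v\in(0,1)$, the rising time being $0$ for $v>u_1$. All the constraints are linear in these two monotone functions of $v$. So the histories form a convex compact subset of $L^1(0,1)^2$. By \eqref{H} it is not empty, and $d<0$.

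Start a burst at $t=0$. By \eqref{mono}, $u$ is non-increasing and $a\ge0$ up to time $d+\sigma$. After that $a'\le u_1-u_2<0$, and we jump down at the first time $t_1\ge d+\sigma$ with $a(t_1)=0$. We have $t_1<\sigma$, since otherwise \eqref{norm} would give $m\ge\sigma u_2$. In the same way $u$ is non-decreasing after $t_1$, and we jump up at the first time $T\ge\sigma$ with $a(T)=h$. We have $T<t_1+\sigma$, since otherwise $m\le h+\sigma u_1$. The restriction of $u(T+\cdot)$ to $(-\sigma,0)$ is a history of the same kind. It depends continuously on the initial one, because $|a'|\ge u_2-u_1$ on $(d+\sigma,t_1)$ and on $(\sigma,T)$.

Schauder's theorem gives a fixed point, hence a $T$-periodic solution of \eqref{norm}. If $T=\sigma$ then $a'\equiv0$, which is false. Thus $T-\sigma=t_1-d-\sigma>0$, so that $a$ reaches the thresholds only at the jumps, and the solution is physical. The corresponding periodic density is given by \cite[Theorem 2]{TCPS}.
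\end{proof}

For $\varphi(N)=\frac12+10N^2/(1+N^2)$ and $\sigma=1$, the two outer terms in \eqref{H} are about $0.47$ and $1.07$. This is Example 3.2 of \cite{TCPS}, where a period larger than $\sigma$ was observed numerically.

\begin{thm}[\bf Generic synchronization]\label{main}
Let $\sigma>0$ and let $\Phi$ be any sigmoid with $\Phi(0)=0<\Phi'(0)$. There is $\delta_0>0$ such that every sigmoid $\varphi$ with $\varphi(0)>0$ and $\|\varphi-\Phi\|_{C^1}<\delta_0$ is strongly excitatory and has the following properties.
\begin{enumerate}
\item If some physical solution has $k=1$, there is a periodic physical solution $n_\Gamma$ with $k=1$, unique up to time translation. It has two jumps per period. There is $\omega>0$ such that every physical solution with $k=1$ satisfies, for some $t_0$ and $C$,
\begin{equation}\label{expo}
\|n(t)-n_\Gamma(t+t_0)\|_{L^1}\le Ce^{-\omega t}.
\end{equation}
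\item The initial data with $k\ge2$ form a nowhere dense set. Hence, for an open dense set of data, the solution converges exponentially to a steady state or to a translate of $n_\Gamma$. No periodic physical solution with $k\ge2$ is orbitally stable.
\item If \eqref{H} holds, then $n_\Gamma$ exists and is orbitally stable, and \eqref{expo} holds for an open dense set of data. If moreover $2A_+-A_-\ge1$, then \eqref{expo} holds for all data.
\end{enumerate}
\end{thm}

As an example, take $\sigma=1$ and $\varphi(N)=\varepsilon+b\,[\tanh(N-3)+\tanh3]$. For each $b\ge102$ and small $\varepsilon>0$, generic solutions converge to $n_\Gamma$. If also $b\le200$, all physical solutions do.

\begin{rmk}
Solutions with $k\ge2$ do occur. The activity of $n_\Gamma$ also solves the delay equation with $\sigma$ replaced by $\sigma+(k-1)T$ and a larger total mass, which can be normalized by rescaling $\varphi$.
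\end{rmk}

\section{Convergence to the periodic solution}\label{sec:conv}

We fix $\Phi$ and $\sigma$, and write $\varepsilon=\varphi(0)$ and $\delta=\|\varphi-\Phi\|_{C^1}$. Constants $C$ depend only on $\Phi$ and $\sigma$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in the solutions and indices involved.

The function $\Phi-N\Phi'$ is negative between $0$ and its only positive zero. So $\varphi$ is strongly excitatory for small $\delta$, $N_1\to0$, and $A_+=1/\varphi'(N_1)\to1/\Phi'(0)$. Thus $u=o(1)$ in gaps, while $f$, $h$, $m$ and $u_2$ have limits, with $h>0$ and $0<u_2<1$. In statements about the limit problem, the same letters denote these limits.

\subsection{A burst in a silent network}

In the limit problem there is no activity in the gaps. A burst of mass $\bar m\ge h$ is described by a profile $\alpha:[0,\bar m]\to[0,\bar m]$, which gives $a$ in terms of the mass $M$ already fired. Thus $M(0)=0$ and $M'=f(\alpha(M))$ until $M=\bar m$, after which $M$ is constant. With time shifted by $\sigma$, the next burst of the same neurons starts when $M(t)=h$. Its fired mass solves $(M^+)'=f(M-M^+)$ until $M^+=\bar m$. We denote its profile by $\cB\alpha$, so that $\cB\alpha(M^+(t))=M(t)-M^+(t)$.

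\begin{lem}\label{burst}
The map $\cB$ has a unique fixed point, and every orbit of $\cB$ indexed by $\Z$ is equal to it. Let $u_*=f(a_*)$ be its activity on its time span $[0,W]$, extended by $0$ for $t>W$. Let $c\in(0,W]$ be the time it takes to fire the mass $h$. Then
\begin{equation}\label{wave}
a_*'(t)=u_*(t+c)-u_*(t),\qquad a_*(0)=h,\quad a_*(W)=0,\qquad \sup_{[0,W]}a_*'<0,
\end{equation}
and $c$ is a strictly decreasing function of $\bar m$.
\end{lem}

\begin{proof}
We start with a comparison principle. Let $\alpha$ and $\tilde\alpha$ have masses $\bar m\le\tilde m$, with $\alpha\le\tilde\alpha$ on $[0,\bar m]$. Put $w(y)=y+\cB\alpha(y)$, $\tilde w(y)=y+\cB\tilde\alpha(y)$ and $t(y)=\int_0^y dy'/f(\alpha(y'))$. We have $w(0)=\tilde w(0)=h$, and wherever $\tilde w<w$,
\[
\frac{d}{dy}\,t(w)\le\frac1{f(w-y)}\le\frac1{f(\tilde w-y)}\le\frac{d}{dy}\,t(\tilde w).
\]
Hence $\cB\alpha\le\cB\tilde\alpha$ on $[0,\bar m]$. Moreover $\cB$ is continuous under pointwise convergence. The iterates of the constants $0$ and $\bar m$ therefore converge monotonically to a smallest and a largest fixed point. These enclose every orbit indexed by $\Z$, and they increase with $\bar m$.

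For a fixed point we have $M^+(t)=M(t-c)$, which gives the equalities in \eqref{wave}. Since $a_*'=-f(a_*)$ on $(W-c,W)$, there are two formulas for $c$:
\[
c=\int_0^h\frac{dy}{f(\alpha(y))}=\int_0^{\bar m-y_*}\frac{da}{f(a)},\qquad y_*=\min\{y:\ y+\alpha(y)=\bar m\}.
\]
Let $\alpha\le\tilde\alpha$ be fixed points with masses $\bar m\le\tilde m$. The first formula gives $c\ge\tilde c$. In case of equality the two bursts agree on $[0,c]$. They then agree everywhere, because $u_*(t+c)=u_*(t)+a_*'(t)$. If $\bar m=\tilde m$, the second formula gives $c\le\tilde c$. This proves both uniqueness and the strict monotonicity of $c$.

By \eqref{mono} the iterates of $0$ are non-increasing, hence so is $u_*$. If $u_*(t+c)=u_*(t)$ for some $t\le W$, then $u_*$ is constant on $[t,t+c]$, hence on $[t,t+2c]$, and so on. This is impossible, since $u_*$ vanishes after $W$. The last claim in \eqref{wave} follows by continuity on $[0,W-c]$, and from $a_*'\le-u_2$ afterwards.
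\end{proof}

\subsection{The eventual shape of solutions}

We return to $\varepsilon>0$. Let gap $j$ be $(d_j,r_j)$ and burst $j$ be $(r_j,d_{j+1})$. Together they form \emph{block} $j$. A solution with $k\ge1$ bursts satisfies, from some index $j_0$ on,
\begin{equation}\label{train}
d_{j-k}\le d_j-\sigma\le r_{j-k}\le r_j-\sigma\le d_{j-k+1}.
\end{equation}
We call it a \emph{$k$-train}. Gap $j$ consists of a \emph{quiet part} $(d_j,r_{j-k}+\sigma)$ and a \emph{filling part} $(r_{j-k}+\sigma,r_j)$, in which the neurons of burst $j-k$ come back. The \emph{tail} of burst $j$ is $(d_{j-k+1}+\sigma,d_{j+1})$. We put $\gamma_j=u((d_j-\sigma)^-)$.

\begin{lem}\label{shape}
For small $\delta$ we have $k\le C$, and there is $J=J(\varphi)$ such that every $k$-train has the following properties for $j\ge j_0+J$. Here $u_*$, $W$ and $c$ correspond to $\bar m=m/k$.
\begin{enumerate}
\item Burst $j$ has duration $W+o(1)$. On it, $u(r_j+t)=u_*(\min(t,W))+o(1)$ and $a'\le-1/C$. Its tail and the filling part of gap $j$ have duration $c+o(1)$.
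\item $\int_{d_j}^{r_j}g'(a)\,dt\le\kappa$ and $u_1\le\kappa$, for some $\kappa=\kappa(\varphi)=o(1)$.
\item For some integer $i_*\le C$, we have $a'\ge\varepsilon^{i_*-1}$ on gap $j$ and $\gamma_j\ge\varepsilon^{i_*-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|a'|\le C$, gaps and bursts last at least $1/C$. By \eqref{train} they last at most $\sigma$, and $k\le C$. Take any sequence of $k$-trains with $\delta\to0$ and $j-j_0\to\infty$, translated so that $r_j=0$. Along a subsequence the jump times converge and $a$ converges locally uniformly. The limit solves \eqref{norm} and \eqref{train} on $\R$, with $u=0$ in gaps.

In the limit, $a(d_j)=a(d_{j+1})=0$ shows that bursts $j$ and $j-k$ have the same mass $m_j$, and that $k$ consecutive masses add up to $m$. Also $m_j\ge a(r_j)=h$. The profiles of the bursts $j+k\Z$ form an orbit of $\cB$. By Lemma~\ref{burst} they equal the fixed point, and $r_j-r_{j-k}=\sigma+c(m_j)$. As $r_{j+1}-r_j$ is bounded, all the $c(m_j)$ are equal, so $m_j=m/k$. Together with \eqref{wave}, this proves item 1.

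On the lower branch $g'=\varphi(N)/(1-A\varphi'(N))\ge\varepsilon$. In the quiet part $a'=o(1)$, so $A=A_-+o(1)$ and $A\varphi'(N)\le A_-/A_++o(1)$. Convexity gives $\varphi(N)\le\varepsilon+N\varphi'(N)=\varepsilon+A\varphi'(N)\varphi(N)$. Therefore $g'\le C\varepsilon$ in the quiet part. In the filling part $a'\ge u_2-u_1$, so $\int g'\,dt=o(1)$ there. This proves item 2.

Let $b=a'$. In the quiet part of gap $j$ we have $b'=(g'b)(t-\sigma)-g'b$, with $b(d_j^+)=\gamma_j=\int_{d_{j-k}}^{d_j-\sigma}g'b$. Hence, in the quiet part,
\begin{equation}\label{K}
b(t)=\cK b(t):=\int_{d_{j-k}}^{t-\sigma}K(t,t')\,(g'b)(t')\,dt',\qquad K(t,t')=\exp\Big(-\int_{\max(t'+\sigma,d_j)}^tg'\Big)\in[\tfrac12,1].
\end{equation}
Since $b>0$ in filling parts, the supremum of the negative part of $b$ is multiplied by at most $C\varepsilon$ from gap $j-k$ to gap $j$. Let $i_1=\lceil3\sigma/c\rceil$. After increasing $J$, this negative part is $O(\varepsilon^{i_1+1})$.

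Suppose that $b\ge b_0$ at the points of gap $j-k$ within distance $\ell$ of $r_{j-k}$. By item 1 and \eqref{K}, we get $b\ge\varepsilon cb_0/6-O(\varepsilon^{i_1+1})$ at the points of gap $j$ within distance $\ell+c/3$ of $r_j$. Starting from a filling part, after $i_1$ steps we obtain $b\ge\varepsilon^{i_1}/C$ on a whole gap. The formula for $\gamma_j$ then gives $\gamma_j\ge\varepsilon^{i_1+1}/C$, and we take $i_*=i_1+3$.
\end{proof}

\subsection{The difference of two solutions}

From now on indices are large enough for Lemma~\ref{shape} to apply. On each block $u$ then rises from $0$ to $1$ and falls back to $0$, jumps included. We compare solutions through the times at which they cross each level, which removes the singularities of $f$ and $g$.

We parametrize block $j$ by a phase $\theta\in[2j,2j+2]$, with level $U(\theta)=\operatorname{dist}(\theta,2\Z)$. Let $\cT(\theta)$ be the time at which the solution passes through the phase $\theta$. The function $\cT$ is continuous, non-decreasing, and constant along each jump. Writing $u(t)=\int\one_{\{\cT(\theta')<t\}}\,dU(\theta')$ in \eqref{norm}, we get on block $j$
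\begin{equation}\label{phase}
\int_{2j-2k}^{\theta}\min\big(\cT(\theta)-\cT(\theta'),\sigma\big)\,dU(\theta')=m-a(\cT(\theta)).
\end{equation}
The right-hand side depends on $\theta$ but not on the solution.

Take two $k$-trains. Let $\xi=\tilde\cT-\cT$, and let $V=-\int\xi\,dU$, defined up to a constant. For $\lambda\in[0,1]$, put $\cT^\lambda=\cT+\lambda\xi$ and let $\Theta(\theta)$ be the smallest phase with $\cT^\lambda(\Theta)=\cT^\lambda(\theta)-\sigma$. It lies between its values for $\lambda=0$ and $\lambda=1$. We differentiate the left-hand side of \eqref{phase} in $\lambda$ and take the average $\langle\cdot\rangle$ over $[0,1]$. This gives the exact identity
\begin{equation}\label{secant}
\langle U\circ\Theta-U\rangle\,\xi=V-\langle V\circ\Theta\rangle .
\end{equation}
The same equation without averages, with the function $\Theta$ of a single train, is the \emph{linearized equation}. In both cases $\xi$ is constant along jumps, and the results of this subsection apply to both.

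Let $y_j(v)$ and $\xi_j(v)$ be the values of $\xi$ at level $v$ on the rising and falling halves of block $j$. Let $x_j$ be its value on the jump $d_j$. We put
\[
Y_j=\int_0^1y_j,\qquad z_j=(Y_j,\xi_j)\in H:=\R\times L^2(0,1),\qquad \mu(Y,\xi)=\int_0^1\xi-Y .
\]
Thus $\mu_j:=\mu(z_j)$ is the variation of the mass of block $j$. We also set $V_j=V-V(2j)$ and $e_j=V(2j)-V(2j-2k)$. At $\theta=2j$, equation \eqref{secant} reads
\begin{equation}\label{ej}
e_j=\mu_{j-k}+\dots+\mu_{j-1}=\Big\langle\int_0^{U(\Theta(2j))}\big(x_j-y_{j-k}(v)\big)\,dv\Big\rangle .
\end{equation}

The limit of \eqref{secant} as $\delta\to0$ is a bounded operator $L$ on $H$, defined as follows. To $z=(Y,\xi)$ we associate $V(t)=-Y+\int_{u_*(t)}^1\xi$ for $0\le t\le W$, and $V(t)=\mu(z)$ for $t>W$. Then $Lz=(Y^+,\xi^+)$ and its function $V^+$ are given by
\begin{equation}\label{L}
u_*(c)Y^+=-V(c),\qquad \big(u_*(t+c)-u_*(t)\big)\,\xi^+(u_*(t))=V^+(t)-V(t+c)\quad(0<t\le W),
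\end{equation}
with $\xi^+$ constant on $[0,u_2]$. We write $\one=(1,1)$ for the element that corresponds to a time shift.

\begin{lem}\label{spectrum}
There are $E\in H$, a bounded linear form $X$ on $H$ and $\beta>0$ with $X(\one)=\mu(E)=1$, $X(E)=\mu(\one)=0$ and
\[
L\one=\one,\qquad LE=E-\beta\one,\qquad \mu\circ L=\mu,\qquad X\circ L=X-\beta\mu .
\]
On $\ker X\cap\ker\mu$ the spectral radius of $L$ is less than $1$.
\end{lem}

\begin{proof}
Taking $t=W$ in \eqref{L} gives $\mu\circ L=\mu$. Put $\eta=-V/u_*$ and $q=-\eta'\in L^1(0,W)$. An element $z$ with $\xi$ constant on $[0,u_2]$ is determined by $\eta(0)=Y$, $q$ and $\mu(z)$. For every $z$ we have $\|Lz\|_H\le C(|\eta(0)|+\|q\|_1+|\mu(z)|)$. Define
\[
\nu(t)=\frac{|u_*'(t)|\,u_*(t+c)}{u_*(t)\,(u_*(t)-u_*(t+c))},\qquad \bar q=\frac{|u_*'|}{u_*^2},\qquad q_0=\bar q\,\one_{\{t>W-c\}} .
\]
The function $\nu$ is integrable, positive on $(0,W-c)$ and zero afterwards. Equation \eqref{L} becomes
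\[
\eta^+(0)=\eta(c),\qquad (\eta^+)'=\nu\,\big(\eta(t+c)-\eta^+\big)-\mu(z)\,q_0 .
\]
Solving for $\eta^+-\eta(\cdot+c)$, which vanishes at $0$, we find
\[
\eta^+(0)=\eta(0)-\int_0^cq,\qquad q^+=\cP q+\mu(z)q_0,\qquad \cP q(t):=\nu(t)\int_0^te^{-\int_{t'}^t\nu}\,q(t'+c)\,dt' .
\]
The operator $\cP$ is positive. It is a strict contraction of $L^1(0,W)$, since
\begin{equation}\label{contr}
\int_0^W\cP q\le\big(1-e^{-\int_0^W\nu}\big)\int_c^Wq\qquad\text{for }q\ge0 .
\end{equation}
We set
\begin{equation}\label{X}
q_*=\sum_{i\ge0}\cP^iq_0,\qquad \Lambda(q)=\sum_{i\ge0}\int_0^c\cP^iq,\qquad \beta=\int_0^cq_*=\Lambda(q_0),\qquad X(z)=\eta(0)-\Lambda\big(q-\mu(z)q_*\big),
\end{equation}
and define $E$ by $\eta(0)=0$, $q=q_*$ and $\mu=1$. Each application of $\cP$ spreads positivity by $c$ to the left, so $q_*>0$ almost everywhere and $\beta>0$. The remaining claims follow from $q^+-\mu q_*=\cP(q-\mu q_*)$.
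\end{proof}

Choose $\rho<\rho'<1$ and an equivalent norm $|\cdot|$ on $\ker X\cap\ker\mu$ for which $L$ has norm at most $\rho$. Choose $\iota>0$ with $1-\iota\beta\ge\rho'$. We denote by $Z_j$ the pair formed by $z_j$ and the restriction of $y_j$ to $(0,u_1)$, with the norm
\begin{equation}\label{blocknorm}
\|Z_j\|=\Big(\iota|X(z_j)|+|\mu_j|\Big)+\Big(|z_j-X(z_j)\one-\mu_jE|+\kappa^{-1/2}\int_0^{u_1}|y_j|\Big).
\end{equation}
The maps $L$, $X$ and $\mu$ act on $Z_j$ through $z_j$, and $LZ_j$ has no component on $(0,u_1)$. The block $\xi\equiv1$ is still denoted by $\one$. Its component on $(0,u_1)$ has norm $o(1)$.

\begin{lem}\label{near}
Let $\mathcal N_j=\max_{j-k\le i<j}\|Z_i\|$. Then $e_j=o(1)\,\mathcal N_j$ and $\|Z_j-LZ_{j-k}\|=o(1)\,\mathcal N_j$.
\end{lem}

\begin{proof}
By \eqref{ej}, $|e_j|\le u_1|x_j|+\int_0^{u_1}|y_{j-k}|=o(1)\mathcal N_j$. On block $j$, the right-hand side of \eqref{secant} is $V_j+e_j-\langle V_{j-k}\circ\Theta\rangle$.

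On the gap, $\Theta$ lies in block $j-k$, where $U$ increases and then decreases. So the coefficient of $\xi$ is at least the smaller of the values of $a'$ for the two trains at the given level. Since $\int_0^{u_1}dv/a'=\int g'\,dt\le\kappa$, we get
\[
\int_0^{u_1}|y_j|\le2\kappa\Big(\int_0^{u_1}|y_j|+C\mathcal N_j\Big).
\]
Hence the last term in \eqref{blocknorm} is $O(\kappa^{1/2})\mathcal N_j$.

On the falling half of block $j-k$, the function $V_{j-k}$ is $\frac12$-H\"older in the level, with constant $C\mathcal N_j$. At the jump $r_j$, the phase $\Theta$ lies on that half, at level $u_*(c)+o(1)$. Hence $u_*(c)Y_j=-V(c)+o(1)\mathcal N_j$, where $V(t)$ is associated with $z_{j-k}$ as in \eqref{L}.

On the burst, $\Theta$ runs through phases where $U$ decreases and then increases. So the coefficient of $\xi$ is at most $-1/C$. At level $u_*(t)$, Lemma~\ref{shape} gives
\[
U\circ\Theta=u_*(t+c)+o(1),\qquad V_{j-k}\circ\Theta=V(t+c)+o(1)\mathcal N_j,
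\]
except at levels within $o(1)$ of $u_*(W-c)$, where these terms are $O(1)$ and $O(\mathcal N_j)$. In the tail we have used that $\int_0^{u_1}|y_{j-k+1}|=o(1)\mathcal N_j$. Both \eqref{secant} and \eqref{L} are Volterra equations in the level. By Gronwall's lemma, $\xi_j-\xi^+$ is $O(\mathcal N_j)$ at the exceptional levels and $o(1)\mathcal N_j$ at all others, including those of the final jump.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}, item 1]
Take two $1$-trains. Translating one of them in time adds the same multiple of $\one$ to every $Z_j$. Let $\Delta_j=\|Z_j-X(Z_j)\one\|$, and translate so that $X(Z_j)=0$. Since $k=1$, we have $\mu_j=e_{j+1}=o(1)\Delta_j$. Lemmas \ref{spectrum} and \ref{near} then give, for small $\delta$,
\[
\Delta_{j+1}\le\rho'\Delta_j,\qquad |X(Z_{j+1})-X(Z_j)|\le\Delta_j .
\]
These inequalities do not depend on the translation. So, if they apply from the index $j_1$ on, there is $t_0$ with
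\begin{equation}\label{geom}
\|Z_j-t_0\one\|\le C(\rho')^{j-j_1}\Delta_{j_1}\qquad(j\ge j_1).
\end{equation}

We first apply \eqref{geom} to a $1$-train and the same train with its blocks relabelled by $j\mapsto j+1$. It shows that $\cT(\cdot+2j)-jT$ converges on each block, for some $T$. The limit is a $T$-periodic solution of \eqref{norm} and \eqref{train}. It is physical, because the lower bounds on $|a'|$ in Lemma~\ref{shape} pass to the limit. This is $n_\Gamma$. We then apply \eqref{geom} to $n_\Gamma$ and an arbitrary $1$-train. The $L^1$ distance between two activities is at most $\int|\xi|\,d\theta$ over the relevant phases, so \eqref{expo} and uniqueness follow.
\end{proof}

\section{Instability of solutions with several bursts}\label{sec:inst}

Let $k\ge2$. According to Lemma~\ref{spectrum}, a heavier burst comes back earlier. According to \eqref{ej}, it then approaches its predecessor and loses mass to it. To leading order the bursts therefore behave like a chain of undamped oscillators. We show that the delays in this exchange amplify the oscillations.

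\subsection{Expansion of volumes}

Let $P_j=(X(z_i),\mu_i)_{j-k\le i<j}\in\R^{2k}$. Let $|P_j|$ and $Q_j$ be the maxima, over these $k$ blocks, of the first and second brackets in \eqref{blocknorm}. Lemmas \ref{spectrum} and \ref{near} give
\[
|P_{j+k}|\ge\rho'|P_j|-o(1)(|P_j|+Q_j),\qquad Q_{j+k}\le\rho\,Q_j+o(1)(|P_j|+Q_j).
\]
So the \emph{cone} $Q_j\le|P_j|$ is invariant under $j\mapsto j+k$, and in it $P_j\neq0$ implies $P_{j+k}\ne0$. After a number of steps that depends only on $\varphi$, a solution in the cone satisfies $Q_j=o(1)|P_j|$ for all $j$. The norms $|P_j|$ at indices a bounded distance apart are then comparable.

\begin{lem}\label{volume}
Let $k\ge2$ and let $\delta$ be small. Along a $k$-train, consider a $(2k-1)$-dimensional space of solutions of the linearized equation that lies in the cone at some index $j_1$. On this space, the map $P_{j_1}\mapsto P_j$ multiplies volumes by at least $c_\varphi e^{c_\varphi(j-j_1)}$ for $j\in j_1+k\mathbb N$, where $c_\varphi>0$ does not depend on the train or on the space.
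\end{lem}

The growth at step $j$ is only of order $\gamma_j$, which may be far smaller than the error in Lemma~\ref{near}. We therefore need coordinates in which all errors are small compared with $\gamma_j$.

\begin{proof}
\emph{Step 1. Separating the exchanges.} By \eqref{ej},
\[
e_j=\int_0^{\gamma_j}\zeta_j(v)\,dv,\quad\text{where }\zeta_j=x_j-y_{j-k},\qquad\text{and}\qquad \mu_j=\mu_{j-k}-e_j+e_{j+1}.
\]
On block $j$ the linearized equation reads
\begin{equation}\label{split}
\begin{aligned}
(U\circ\Theta-U)\,\xi&=V_j-V_{j-k}\circ\Theta+e_j&&\text{before the tail},\\
-U\xi&=V_j-\mu_{j-k}+e_j-\pi&&\text{in the tail},
\end{aligned}
\end{equation}
where $\pi(\theta)=\int_0^{U(\Theta(\theta))}(\xi(\theta)-y_{j+1-k}(v))\,dv$. At the end of the tail $\pi=e_{j+1}$. Regarding $e_j$ and $\pi$ as source terms, we write
\[
Z_j=R_jZ_{j-k}+e_jZ_j'+Z_j'' ,
\]
where $R_j$ is the solution operator without sources and $Z_j''$ is the response to $\pi$. From \eqref{split} we have exactly $R_j\one=\one$ and $\mu\circ R_j=\mu$. The proof of Lemma~\ref{near} gives $\|R_j-L\|=o(1)$. It also gives $Z_j'=Lz_0+o(1)$, where $z_0=(1,0)\in H$ is the element with $V\equiv-1$.

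If $\mu(Z)=0$, the argument for \eqref{geom} shows that $R_{j+ik}\cdots R_{j+k}Z$ converges as $i\to\infty$ to a multiple $\hat X_j(Z)\one$, with $\hat X_j(Z)=X(Z)+o(1)\|Z\|$. We extend this linear form by $\hat X_j(E)=0$. Then
\begin{equation}\label{Xj}
\hat X_j=X+o(1),\qquad \hat X_j\circ R_j=\hat X_{j-k}-\beta_j\mu,\qquad \beta_j=\beta+o(1),
\end{equation}
and the middle identity is exact. We abbreviate $X_j=\hat X_j(Z_j)$.

\emph{Step 2. The exchanged mass.} We discard finitely many indices, so that $Q_j=o(1)|P_j|$. Then, for $j'$ at a bounded distance from $j$, we have up to errors $o(1)|P_j|$
\[
Z_{j'}=X_{j'}\one+\mu_{j'}E,\qquad \mu_{j'+k}=\mu_{j'},\qquad X_{j'+k}=X_{j'}-\beta\mu_{j'} .
\]
In particular $x_j=X_{j-1}+x_E\mu_{j-1}+o(1)|P_j|$, where $x_E=1/u_2-\int_0^Wq_*$ is the value of $E$ on the downward jump. At time $t$ after the start of the filling part of gap $j'$, equation \eqref{split} gives $y_{j'}=\eta(t)+o(1)|P_j|$, with $\eta$ associated with $z_{j'-k}$. (Times that exceed $c$ by $o(1)$ are replaced by $c$.) For $j'=j-ik$ with $1\le i\le i_*$, this is
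\begin{equation}\label{fill}
y_{j-ik}=X_j+\Big(i\beta+\int_t^cq_*\Big)\mu_j+o(1)|P_j| .
\end{equation}

In the quiet part of gap $j'$, we view $y$ and $V$ as functions of time. Then $by=V(t)-V(t-\sigma)$ and $V'=-g'by$. So $by$ solves the same equation as $b$, with initial value $\gamma_{j'}x_{j'}=e_{j'}+\int_0^{\gamma_{j'}}y_{j'-k}$. Therefore
\[
by=\cK(by)+O(|e_{j'}|),\qquad b=\cK b .
\]
The operator $\cK$ is positive, and it has norm at most $C\varepsilon$ in $L^1(g'dt)$. Starting from gap $j-k$, we iterate these two relations $i_*$ times, and use \eqref{fill} whenever a filling part is reached. This expresses $y_{j-k}$ as an average of the values \eqref{fill}. The remainder is $O(\varepsilon^{i_*})|P_j|$, which is $o(\gamma_j)|P_j|$ by Lemma~\ref{shape}. Since $dv=g'b\,dt$, we obtain
\begin{equation}\label{sensor}
\int_0^{\gamma_j}\big|\zeta_j-\big(X_{j-1}+x_E\mu_{j-1}-X_j-D_j(v)\mu_j\big)\big|\,dv\le o(\gamma_j)|P_j|+C\varepsilon\sum_{i=1}^{i_*}|e_{j-ik}| .
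\end{equation}
The function $D_j\le C$ depends only on the train. It equals $\beta+\int_t^cq_*$ at the levels of the filling part of gap $j-k$, and it is at least $2\beta$ at the levels of the quiet part.

In particular $|e_j|\le C\gamma_j|P_j|+C\varepsilon\sum_i|e_{j-ik}|$. We iterate this inequality $i_*$ times and bound the last terms by Lemma~\ref{near}. It follows that the right-hand side of \eqref{sensor} is $o(\hat\gamma_j)|P_j|$, where $\hat\gamma_j=\max_{|j'-j|\le C}\gamma_{j'}$.

\emph{Step 3. The determinant.} The response $Z_j''$ vanishes before the tail. In the tail, its function $\eta=-V/U$ satisfies $-d\eta=\pi\,|dU|/U^2$, and its mass is $e_{j+1}$. So \eqref{X} and \eqref{Xj} give
\[
\hat X_j(Z_j'')=e_{j+1}\Lambda(q_*)-\Lambda(\pi q_0)+o(1)\sup|\pi| .
\]
Without sources $\xi$ is constant in the tail, and the sources are $o(1)|P_j|$. Hence $\xi=x_{j+1}+o(1)|P_j|$ there, and $\pi=\int_0^{U\circ\Theta}\zeta_{j+1}+o(\hat\gamma_j)|P_j|$. Let $t_j(v)$ be the time that gap $j-k$ takes to rise from level $0$ to level $v$, and put
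\[
B_j(v)=\Lambda(q_*)-\Lambda\big(q_0\one_{\{t>W-c+t_j(v)\}}\big).
\]
By Fubini's theorem we obtain
\begin{equation}\label{Xstep}
X_j=X_{j-k}-\beta_j\mu_{j-k}+X(Lz_0)\,e_j+\int_0^{\gamma_{j+1}}B_{j+1}\,\zeta_{j+1}\,dv+o(\hat\gamma_j)|P_j| .
\end{equation}

At index $j$ we use the coordinates $(X_i,\mu_i)_{j-k\le i<j}$, labelled by $i$ modulo $k$, with $\mu_{j-1}$ replaced by $\mu_{j-1}-e_j$. They differ from $P_j$ by $o(1)|P_j|$. By \eqref{ej}, they identify our space with the fixed hyperplane of $\R^{2k}$ on which the masses add up to zero.

The passage from $j$ to $j+1$ is the composition of two maps. The first is the shear $X_{j-k}\mapsto X_{j-k}-\beta_j\mu_{j-k}$, which has determinant $1$. The second adds $e_j$ to the mass labelled $j-1$, subtracts $e_j$ from the mass labelled $j$, and adds the remaining terms of \eqref{Xstep} to $X_j$. The labels $j\pm1$ differ from $j$, because $k\ge2$. By \eqref{sensor}, the second map is the identity plus a matrix of norm $O(\hat\gamma_j)$ and of trace
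\[
\int_0^{\gamma_j}\big(x_E+D_j-X(Lz_0)\big)\,dv+\int_0^{\gamma_{j+1}}B_{j+1}\,dv+o(\hat\gamma_j).
\]
We have $X(Lz_0)=X(z_0)+\beta$. Summing over $j$, the logarithm of the volume ratio is
\begin{equation}\label{logvol}
\sum_j\int_0^{\gamma_j}\Big[\big(x_E-X(z_0)\big)+\big(B_j+D_j-\beta\big)\Big]\,dv+o(1)\sum_j\gamma_j ,
\end{equation}
up to a term that is bounded in terms of $\varphi$.

\emph{Step 4. The sign.} On $(0,W-c)$, the function $w=\bar q/\nu=1/u_*(t+c)-1/u_*(t)$ solves $w'=-\nu w+\bar q(t+c)$ with $w(0)\ge0$. Hence $\cP\bar q+q_0\le\bar q$, and so $q_*\le\bar q$. By \eqref{contr} and a telescoping sum, $\Lambda(q)\le\int_0^Wq$ for $q\ge0$. The element $z_0$ has $\eta(0)=1$, $q=-\bar q$ and $\mu=-1$. Since $\int_0^W\bar q=1/u_2-1$, we get
\[
X(z_0)=1+\Lambda(\bar q-q_*)\le1+\int_0^W(\bar q-q_*)=x_E .
\]

If $W>c$, we use $D_j\ge\beta$ and $B_j\ge\Lambda(q_*)-\Lambda(q_0)=\Lambda(\cP q_*)>0$. If $W=c$, then $\cP=0$, $q_*=q_0$ and $B_j(v)=\int_0^{t_j(v)}q_0\ge0$. At the levels of the quiet part we have $D_j\ge2\beta$. A level reached at time $t$ of the filling part has $t_j(v)\ge t$, so that $B_j+D_j\ge2\beta$ there as well.

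In all cases the integrand in \eqref{logvol} is at least $1/C$. Since $\gamma_j\ge\varepsilon^{i_*-1}$, the lemma follows.
\end{proof}

\subsection{Perturbation of the initial data}

To use Lemma~\ref{volume} we must produce suitable perturbations at a late time from perturbations of $n_0$. We call a datum \emph{regular} if $n_0$ is piecewise $C^\infty$ on $[0,\sigma]$ and its one-sided limits there never equal $0$, $N_1$ or $N_2$. Regular data are dense. We denote by $M$ a primitive of $N$ on $(-\sigma,\infty)$.

\begin{lem}\label{control}
Consider the solution issued from a regular datum.
\begin{enumerate}
\item At every jump $\tau$ we have $A'(\tau^-)\ne0$. In particular $\tau-\sigma$ is not a jump in the same direction.
\item For $t_0>0$ there is a finite set $\Sigma$ with the following property. Let $\chi\in C_c^\infty((t_0-\sigma,t_0)\setminus\Sigma)$. For small $\lambda$, the function $M+\lambda\chi$ on $(t_0-\sigma,t_0)$ comes from a nearby regular datum. Its activity has the same jumps $\tau\le t_0$, and is unchanged near each $\tau$ and $\tau-\sigma$. The same holds for finite sums $\sum\lambda_i\chi_i$.
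\item For every $i$, the datum is a limit of regular data whose first $i$ jumps, as far as they exist, are transversal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ be the first jump with $A'(\tau^-)=0$, say upward. Then $N((\tau-\sigma)^-)=N_1$, so $\tau-\sigma$ is an earlier upward jump. For small $t>0$ we thus have $A(\tau-\sigma-t)<A(\tau-t)=A_+-o(t)$. This gives $A'<0$ just before $\tau$, which is absurd.

For item 2, let $\Sigma$ consist of the points congruent modulo $\sigma$ to $0$, to a jump $\tau\le t_0$, or to a break point of $N$ in $(-\sigma,0)$. Away from such points $M$ is smooth and $N>0$. We propagate the perturbation backward by \eqref{mass}, written as
\[
M(t-\sigma)=M(t)+\psi(M'(t))-1 .
\]
At each of the finitely many steps it remains smooth, small, and supported in a translate of the support of $\chi$. So $N$ stays inside its branch. On $(-\sigma,0)$ we obtain a small change of $n_0$ with zero integral.

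For item 3, let $\tau$ be the first jump that is not transversal, say upward. By item 1, on some interval $[t_0,\tau)$ of length less than $\sigma$ there is no jump and $N(t-\sigma)\ge N_1+\vartheta$. Apply item 2 with $\lambda>0$ and a nonzero $\chi\le0$ supported in $(t_0-\sigma,\tau-\sigma)$. After $t_0$, the derivative $M'$ is an increasing function of $M(t-\sigma)-M(t)$. Hence the new $M$ is strictly smaller, and the new $A$ strictly larger, once $t-\sigma$ has passed the support of $\chi$. Since $dN/dA=O((A_+-A)^{-1/2})$ and $A'\ge\vartheta$, Gronwall's lemma shows that this difference does not vanish by the time $A_+$ is reached. So the jump now occurs strictly before $\tau$, and it is transversal. We repeat this for the following jumps.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}, item 2]
Let $\mathcal U$ be a nonempty open set of data. Consider the pairs formed by a regular datum in $\mathcal U$ and an index $i$, such that $k_i$ is defined and the first $i$ jumps are transversal. They exist by Lemma~\ref{control}. Choose a pair for which $k:=k_i$ is minimal. If $k\le1$, Proposition~\ref{selection} and Lemma~\ref{count} show that all nearby data have at most one burst, as required. We assume $k\ge2$ and derive a contradiction.

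\emph{Step 1. No burst is lost.} We claim that every regular datum in $\mathcal U$ whose first $i$ jumps are transversal, and which has $k_i=k$, satisfies $k_l=k$ for all $l\ge i$. We approximate it by regular data with more and more transversal jumps, and denote their jump times by $\tau_l'$. The first $i$ of these converge, and by minimality the approximations have $k_l=k$ for each fixed $l\ge i$.

Suppose that the first $l\ge i$ jump times converge. Then the solutions converge up to the time $\tau_{l+1}\le\infty$, and
\[
\tau_{l+1}\le\liminf\tau_{l+1}'\le\limsup\tau_{l+1}'\le\sigma+\tau_{l+2-2k}.
\]
Hence $k_{l+1}=k$. If $\tau_{l+1}=\sigma+\tau_{l+2-2k}$, these inequalities give $\tau_{l+1}'\to\tau_{l+1}$. If not, the jump is transversal by item 1 of Lemma~\ref{control}, and again $\tau_{l+1}'\to\tau_{l+1}$. The claim follows by induction.

\emph{Step 2. A family of trains in the cone.} Take $t_0$ large, with $t_0$ and $t_0+\sigma$ different from the jump times. Perturb the chosen solution by $\sum_{l=1}^{2k-1}\lambda_l\chi_l$ as in Lemma~\ref{control}. By Step 1, for $\lambda$ in a small ball all these solutions are $k$-trains from the same index $j_0$. For fixed $\varphi$, Lemma~\ref{shape} shows that \eqref{secant} is a Volterra equation with bounded coefficients. When both trains tend to the same one, these coefficients converge to those of the linearized equation, almost everywhere and at the jumps. Therefore each block depends on $\lambda$ in a $C^1$ way.

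In the time variable, and up to a constant factor, the derivative at $\lambda=0$ in the direction $\chi$ is the function $V$ that equals $\chi$ on $(t_0-\sigma,t_0)$ and then solves the linearized equation:
\[
V'=F'(a)\big(V(t-\sigma)-V(t)\big)\ \text{ between jumps},\qquad
[V]=[u]\,\frac{V((\tau-\sigma)^-)-V(\tau^-)}{a'(\tau^-)}\ \text{ at a jump }\tau .
\]
Here $F$ is $f$ or $g$, and brackets denote jumps. The solution after $t_0+\sigma$ depends continuously on the restriction of $V$ to $(t_0,t_0+\sigma)$ in $L^1(F'(a(t+\sigma))dt)$, and on finitely many left limits of this restriction.

On each interval between jumps in $(t_0,t_0+\sigma)$, we can make $V$ follow any smooth path from its starting value, by choosing $\chi(t-\sigma)=V+V'/F'$. Approximating this choice by admissible test functions in $L^1(F'dt)$ changes $V$ little in the uniform norm. So we can approximate any bounded function that is continuous between jumps, uniformly outside a short time after the left end of each interval. It follows that any solution of the linearized equation can be approximated, on finitely many blocks after $t_0+2\sigma$, by the derivative in some direction $\chi$.

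On $k$ consecutive blocks before $t_0$, the data spanned by $\one$ and $E$ form a space of dimension $2k$. We impose the single constraint \eqref{ej}, and obtain a $(2k-1)$-dimensional space of solutions that stays strictly inside the cone. We choose $\chi_1,\dots,\chi_{2k-1}$ so as to approximate a basis of it. Then, at some index $j_1$, the derivative at $\lambda=0$ is injective, with range strictly inside the cone. After shrinking the ball, the same holds for the derivative at every $\lambda$. Moreover the difference of any two trains of the family is nonzero and lies in the cone.

\emph{Step 3. Conclusion.} For large $j\in j_1+k\mathbb N$, map $\lambda$ to the vector $P_j$ of the difference between the trains $\lambda$ and $0$, with one mass coordinate deleted. The deletion loses no information, since in the cone the masses add up to $e_j=o(1)|P_j|$. By invariance of the cone, this $C^1$ map from the ball to $\R^{2k-1}$ is injective. By Lemma~\ref{volume}, the volume of its image grows exponentially in $j$. But all times in the first $j$ blocks are $O(j)$, so the image lies in a ball of radius $O(j)$. This is a contradiction.

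Thus the data with $k\ge2$ are nowhere dense. By Lemma~\ref{count} and item 1, all other solutions converge to a steady state or to $n_\Gamma$. Such solutions start arbitrarily close to any periodic orbit with $k\ge2$, and they leave a fixed neighbourhood of it. So this orbit is unstable.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}, item 3]
Under \eqref{H}, Lemma~\ref{count} excludes $k=0$ and Theorem~\ref{existence} provides $n_\Gamma$. Items 1 and 2 give \eqref{expo} on an open dense set. In the proof of Theorem~\ref{existence} we found $d+\sigma<t_1<\sigma<T<t_1+\sigma$, so the jumps of $n_\Gamma$ are transversal. By Proposition~\ref{selection}, nearby solutions are $1$-trains from a fixed index, and they remain close to $n_\Gamma$ until Lemma~\ref{shape} applies. From then on \eqref{geom} keeps them close to a translate of $n_\Gamma$.

Finally, in a $k$-train we eventually have $u\ge0$, hence $h=a(r_i)-a(d_i)\le\int_{d_i-\sigma}^{r_i-\sigma}u$. For $j\le i<j+k$, these intervals are disjoint and contained in $(d_j-\sigma,d_j)$, where the integral of $u$ equals $m$. So $kh\le m$, which gives $k(A_+-A_-)<1-A_-$. If $2A_+-A_-\ge1$, this forces $k=1$.
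\end{proof}

\section{Perspectives}

For a small spontaneous rate, the results above answer the questions of \cite{TCPS} on the period and the stability of discontinuous periodic solutions, within the class of physical solutions. They also show how synchronization takes place. The number of bursts cannot increase, the exchange of neurons destabilizes any train with several bursts, and a single burst forgets its initial shape exponentially fast.

Theorem~\ref{existence} and the results of Section~\ref{sec:delay} need no smallness. Theorem~\ref{main} does, and its threshold $\delta_0$ comes from a compactness argument, so it is not explicit. We do not know whether trains with several bursts are unstable for every sigmoid, or whether the periodic solution with one burst is always unique. We have not described the dynamics on the exceptional set $k\ge2$ either.

Two extensions seem natural. Proposition~\ref{selection} concerns bounded time intervals, and one expects $n_\Gamma$ to persist as a smooth stable cycle for a small positive synaptic time. For firing rates more general than \eqref{pfire}, the first obstacle is to find a substitute for the monotonicity of the number of bursts.

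\begin{thebibliography}{99}

\bibitem{CCT} M.~J. C\'aceres, J.~A. Ca\~nizo, and N.~Torres.
\newblock On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength.
\newblock arXiv:2504.17358, 2025.

\bibitem{CY} J.~A. Ca\~nizo and H.~Yolda\c{s}.
\newblock Asymptotic behaviour of neuron population models structured by elapsed-time.
\newblock {\em Nonlinearity}, 32(2):464, 2019.

\bibitem{DIRT} F.~Delarue, J.~Inglis, S.~Rubenthaler, and E.~Tanr\'e.
\newblock Particle systems with a singular mean-field self-excitation. Application to neuronal networks.
\newblock {\em Stochastic Process. Appl.}, 125(6):2451--2492, 2015.

\bibitem{GR} P.~Gurevich and E.~Ron.
\newblock Stability of periodic solutions for hysteresis-delay differential equations.
\newblock arXiv:1710.07444, 2017.

\bibitem{HT} K.~P. Hadeler and J.~Tomiuk.
\newblock Periodic solutions of difference-differential equations.
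\newblock {\em Arch. Rational Mech. Anal.}, 65(1):87--95, 1977.

\bibitem{MP} J.~Mallet-Paret.
\newblock Morse decompositions for delay-differential equations.
\newblock {\em J. Differential Equations}, 72(2):270--315, 1988.

\bibitem{MS} R.~E. Mirollo and S.~H. Strogatz.
\newblock Synchronization of pulse-coupled biological oscillators.
\newblock {\em SIAM J. Appl. Math.}, 50(6):1645--1662, 1990.

\bibitem{MW} S.~Mischler and Q.~Weng.
\newblock Relaxation in time elapsed neuron network models in the weak connectivity regime.
\newblock {\em Acta Appl. Math.}, 157(1):45--74, 2018.

\bibitem{PPD} K.~Pakdaman, B.~Perthame, and D.~Salort.
\newblock Dynamics of a structured neuron population.
\newblock {\em Nonlinearity}, 23(1):55--75, 2010.

\bibitem{PPD2} K.~Pakdaman, B.~Perthame, and D.~Salort.
\newblock Relaxation and self-sustained oscillations in the time elapsed neuron network model.
\newblock {\em SIAM J. Appl. Math.}, 73(3):1260--1279, 2013.

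\bibitem{PRS} B.~Perthame, C.~Rieutord, and D.~Salort.
\newblock Strongly nonlinear age structured equation, time-elapsed model and large delays.
\newblock arXiv:2503.09157, 2025.

\bibitem{STV} M.~Sep\'ulveda, N.~Torres, and L.~M. Villada.
\newblock Well-posedness and numerical analysis of an elapsed time model with strongly coupled neural networks.
\newblock arXiv:2310.02068, 2023.

\bibitem{TCPS} N.~Torres, M.~J. C\'aceres, B.~Perthame, and D.~Salort.
\newblock An elapsed time model for strongly coupled inhibitory and excitatory neural networks.
\newblock {\em Physica D}, 425:132977, 2021. Numbering as in arXiv:2103.10737.

\bibitem{Vis} A.~Visintin.
\newblock {\em Differential Models of Hysteresis}.
\newblock Springer, 1994.

\end{thebibliography}
\end{document}
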